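\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\mf}{\mathfrak}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\W}{\mathcal W}
\newcommand{\Cl}{\mathcal{C}l}
\newcommand{\ov}{\overline}
\newcommand{\sMod}{\textnormal{-sMod}}
\newcommand{\CT}{\mathtt{CT}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}
\title{An Exchange Lemma for Finite W-Superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Cheng and Suh proved that the two standard finite $W$-superalgebras of a
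basic Lie superalgebra do not depend on the isotropic subspaces used to define
them, and that they either coincide or are non-isomorphic and differ by a
Clifford factor. We give a short elementary proof. Independence follows from a
lemma on two operators with commutator $1$, without Slodowy slices, filtrations
or cohomology. Non-isomorphism follows from the Noetherian property of the
enveloping algebra, without any existence theorem for finite-dimensional
modules. The same lemma gives independence of the good grading.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Premet \cite{Pr02} attached a finite $W$-algebra to a nilpotent element $e$ of a
semisimple Lie algebra $\g$ and a Lagrangian subspace of the graded component
$\g(-1)$. Gan and Ginzburg \cite{GG02} allowed any isotropic subspace and showed
that the choice does not matter. They decompose an affine space as the product
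of a unipotent group and the Slodowy slice, deduce a cohomology vanishing
theorem, and use a spectral sequence to identify the associated graded of each
algebra with the functions on the slice.

Zhao \cite{Zh14} carried this argument over to queer Lie superalgebras, and
observed that it applies to basic ones when $\dim\g(-1)$ is even. Zeng and Shu
\cite[Theorem 4.11]{ZS19} compared the zero subspace with a Lagrangian one for
Dynkin gradings. The general basic case is due to Chen, Cheng and Suh
\cite{CCS26}, who follow Gan and Ginzburg using unipotent supergroups. They also
show that, when $\dim\g(-1)$ is odd, Premet's definition gives a second algebra.
To distinguish it from the first they compare minimal dimensions of modules,
which requires the Skryabin equivalence and the existence of finite-dimensional
modules over finite $W$-algebras \cite{Lo10}.

In this paper we prove Theorems A, B and C of \cite{CCS26} directly from the
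definitions.

\subsection{Description of results}
\subsubsection{}
Let $\g$ be a basic Lie superalgebra with a good grading for an even nilpotent
element $e$, and put ${\rm r}=\dim\g(-1)$. We write $\W_{\mf l}$ for the
Gan--Ginzburg algebra of an isotropic subspace $\mf l\subseteq\g(-1)$, and
$U(\g,e)$ for the Premet algebra of a Lagrangian subspace; see
Section~\ref{s:setup}. As in \cite{CCS26}, isomorphisms are isomorphisms of
superalgebras.

\begin{thmA}[Theorem \ref{t:A}]
Up to isomorphism, $\W=\W_{\mf l}$ does not depend on $\mf l$. Any two Dynkin
gradings for $e$ give isomorphic algebras $\W$.
\end{thmA}

We enlarge $\mf l$ by one vector $x$ at a time. Each step imposes the relation
$x=0$ and drops invariance under a dual vector $y$. Since $\ad y$ and right
multiplication by $x$ have commutator $1$, these two changes cancel. This is the
content of Lemma~\ref{l:exchange}.

For even $\rm r$ we have $U(\g,e)=\W$. Let $\Cl(1)$ be the superalgebra
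generated by an odd element of square $1$.

\begin{thmB}[Theorems \ref{t:B1} and \ref{t:B2}]
If $\rm r$ is odd, then $U(\g,e)\cong\W\otimes\Cl(1)$. Hence $U(\g,e)$ depends
neither on the Lagrangian subspace nor on the choice among Dynkin gradings.
Moreover, $U(\g,e)\not\cong\W$.
\end{thmB}

For the last assertion, iterating an isomorphism $U(\g,e)\cong\W$ would produce
infinitely many anticommuting Clifford generators acting on a Noetherian module,
which is impossible.

\subsubsection{}
Let $F$ and $G$ be induction and restriction for $\W\subset U(\g,e)$. The
remaining notation is recalled in Section~\ref{s:cat}.

\begin{thmC}[Theorem \ref{t:C}]
If $\rm r$ is odd, the supercategory $U(\g,e)\sMod$ is equivalent to the Clifford
twist of $\W\sMod$. The functors $F$ and $G$ are superfunctors, and each induces
a two-to-one map from the simple modules of type $\mathtt M$ in its source onto
the simple modules of type $\mathtt Q$ in its target.
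\end{thmC}

Apart from the PBW theorem for $U(\g)$, the proofs quote only Kostant's conjugacy
theorem for $\mf{sl}(2)$-triples and Schur's lemma.

\subsubsection{}
The projector in Lemma~\ref{l:exchange} is the classical one from Kashiwara's
lemma, also known as the Dixmier map. Liu \cite{Liu26} recently used it to split
Weyl algebras off a localization of $U(\g)$ for minimal $e$. The right action of
$\g(-1)$ that we use appears in \cite[\S2.2]{BGK08}, and the name of the lemma
refers to the analogous root exchange for Whittaker models of groups; see
\cite{GGS17}. To our knowledge, the resulting proof of Theorem~A is new even for
Lie algebras, and so is the proof that $U(\g,e)\not\cong\W$. The splitting of the
Clifford factor is a shortened form of the argument in \cite{CCS26}. Theorem~C is
a formal consequence of that splitting, along the lines of \cite{BK02,KKT16}, and
we include a full proof.

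\subsection{Organization}
Theorems A and B are proved in Section~\ref{s:W}, and Theorem~C in
Section~\ref{s:rep}. Section~\ref{s:compl} is not needed for them. There we
extend Theorems A and B to compare arbitrary good gradings, and we recover the
statements on the Kazhdan filtration from which \cite{CCS26} derives Theorem~A.

\section{Finite $W$-superalgebras}\label{s:W}

\subsection{The setup}\label{s:setup}
We work over $\C$. Subspaces and modules are $\Z_2$-graded, brackets are
supercommutators, and formulas are written for homogeneous elements.

Let $\g$ be a basic Lie superalgebra with its even, non-degenerate,
supersymmetric invariant form $(\cdot|\cdot)$, and let $e\in\g_{\bar0}$ be
nilpotent. Fix a good grading $\g=\bigoplus_{k\in\Z}\g(k)$ for $e$. Thus
$e\in\g(2)$, and $\ad e\colon\g(k)\to\g(k+2)$ is injective for $k\le-1$ and
surjective for $k\ge-1$. As usual, the form pairs $\g(k)$ with $\g(-k)$. A Dynkin
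grading is the eigenspace decomposition of $\ad h$ for an $\mf{sl}(2)$-triple
$\{e,h,f\}$ in $\g_{\bar0}$.

The even functional $\chi=(e|\cdot)$ vanishes on $\g(k)$ for $k\ne-2$, and
\[
\omega(v,w):=\chi([v,w])=([e,v]\,|\,w)
\]
is non-degenerate on $\g(-1)$. For an isotropic subspace $\mf l\subseteq\g(-1)$
with $\omega$-orthogonal $\mf l'$, put
\[
\mf m_{\mf l}=\mf l\oplus\bigoplus_{k<-1}\g(k),\qquad
\mf m'_{\mf l}=\mf l'\oplus\bigoplus_{k<-1}\g(k).
\]
Then
\begin{equation}\label{e:brackets}
[\mf m'_{\mf l},\mf m'_{\mf l}]\subseteq\mf m_{\mf l},\qquad
\chi([\mf m'_{\mf l},\mf m_{\mf l}])=0 .
\end{equation}
Let $I_{\mf l}$ be the left ideal of $U(\g)$ generated by the elements
$a-\chi(a)$, $a\in\mf m_{\mf l}$, and let $Q_{\mf l}=U(\g)/I_{\mf l}$. This module
is non-zero by the PBW theorem. By \eqref{e:brackets} we have
$I_{\mf l}\,\mf m'_{\mf l}\subseteq I_{\mf l}$, so elements of $\mf m'_{\mf l}$ act
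on $Q_{\mf l}$ both by right multiplication and by $\ad$. The latter operators
are locally nilpotent, because they come from derivations of $U(\g)$ that are
nilpotent on $\g$. Define
\[
\W_{\mf l}=Q_{\mf l}^{\ad\mf m'_{\mf l}},\qquad\text{and}\qquad
U(\g,e)=Q_{\mf l}^{\ad\mf m_{\mf l}}\quad\text{for maximal isotropic }\mf l .
\]
If $\ov v\in Q_{\mf l}$ is $\ad\mf m_{\mf l}$-invariant, then
$I_{\mf l}v\subseteq I_{\mf l}$, so $\ov u\,\ov v:=\ov{uv}$ is well defined for all
$\ov u\in Q_{\mf l}$. This makes $\W_{\mf l}$ and $U(\g,e)$ superalgebras. For
maximal isotropic $\mf l$ it makes $Q_{\mf l}$ a $(U(\g),U(\g,e))$-bimodule.

\subsection{The algebras attached to isotropic subspaces}

\begin{lem}[Exchange lemma]\label{l:exchange}
Let $\mf n=\mf a\oplus\C y$ be a Lie superalgebra with
$[\mf n,\mf n]\subseteq\mf a$, and let $M$ be an $\mf n$-module on which $y$ acts
locally nilpotently. Let $X$ be an operator on $M$, of the same parity as $y$,
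such that
\[
[y,X]=1,\qquad[\mf a,X]=0,\qquad[X,X]=0 .
\]
Then the projection $M\to M/XM$ restricts to a bijection
$M^{\mf n}\to(M/XM)^{\mf a}$.
\end{lem}

\begin{proof}
Suppose that $y$ is even, and put $\pi=\sum_{k\ge0}\frac{(-1)^k}{k!}X^ky^k$. The
relation $[y,X]=1$ gives $y\pi=0$ and $\pi X=0$. Also $\pi$ is the identity on
$\ker y$ and modulo $XM$. Hence
\[
M=\ker y\oplus XM,
\]
which proves injectivity. For surjectivity, represent an $\mf a$-invariant class
by $m\in\ker y$. The subspace $\mf am$ lies in $XM$, so $y$ is injective on it.
It is also stable under $y$, since $yam=[y,a]m$ for $a\in\mf a$. As $y$ is
locally nilpotent, $\mf am=0$. Thus $m\in M^{\mf n}$.

Suppose that $y$ is odd, so that $yX+Xy=1$ and $X^2=0$. Any $m\in M^{\mf n}$
equals $yXm$, and so vanishes if it lies in $XM$. This proves injectivity. If $m$
represents an $\mf a$-invariant class, then $\mf aXm=X\mf am\subseteq X^2M=0$.
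The vector $yXm=m-Xym$ represents the same class, and it is $\mf n$-invariant
because, for $a\in\mf a$,
\[
a\,yXm=[a,y]Xm\pm y\,aXm=0,\qquad y\,yXm=\tfrac12[y,y]Xm=0.\qedhere
\]
\end{proof}

\begin{thm}\label{t:A}
For every isotropic $\mf l\subseteq\g(-1)$, the projection $Q_0\to Q_{\mf l}$
restricts to an isomorphism $\W_0\to\W_{\mf l}$. The algebras obtained from two
Dynkin gradings for $e$ are isomorphic.
\end{thm}

\begin{proof}
By induction on the dimension, it suffices to compare two isotropic subspaces
$\mf l$ and $\mf k=\mf l\oplus\C x$. Since $\omega$ is even and non-degenerate,
$\mf l'=\mf k'\oplus\C y$ with $|y|=|x|$ and $\omega(y,x)=1$. Take
\[
\mf n=\mf m'_{\mf l},\qquad\mf a=\mf m'_{\mf k},\qquad M=Q_{\mf l},\qquad
X\ov u=(-1)^{|x||u|}\,\ov{ux},
\]
with $\mf n$ acting by $\ad$. For $a\in\mf n$ we have $[a,x]\in\mf m_{\mf l}$, so
the Leibniz rule gives
\[
[\ad a,X]\,\ov u=(-1)^{(|a|+|x|)|u|}\,\ov{u[a,x]}=\chi([a,x])\,\ov u .
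\]
The scalar $\chi([a,x])$ is $1$ for $a=y$ and $0$ for $a\in\mf a$. If $x$ is odd,
then $X^2=-\frac12\omega(x,x)=0$. So Lemma~\ref{l:exchange} applies. Since
$M/XM=Q_{\mf k}$, it says that the projection $\W_{\mf l}\to\W_{\mf k}$ is
bijective. This map is multiplicative, as both products are induced from $U(\g)$.

Now let $\{e,h,f\}$ and $\{e,h',f'\}$ be $\mf{sl}(2)$-triples in $\g_{\bar0}$.
Kostant's theorem \cite[Theorem 3.6]{Ko59} provides $z\in\g_{\bar0}$ with
$[z,e]=0$ and $\exp(\ad z)h=h'$. The automorphism $\exp(\ad z)$ of $\g$ preserves
$\chi$ and carries one Dynkin grading to the other. It therefore identifies the
two algebras $\W_0$.
\end{proof}

\subsection{The algebras attached to Whittaker models}\label{s:premet}
Let $\mf l$ be maximal isotropic, and write $\W=\W_{\mf l}$. The form $\omega$ is
symplectic on $\g(-1)_{\bar0}$ and symmetric on $\g(-1)_{\bar1}$. If $\rm r$ is
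even, then $\mf l'=\mf l$ and $U(\g,e)=\W$.

Until the end of Section~\ref{s:rep} we assume that $\rm r$ is odd. Then
$\mf l'=\mf l\oplus\C\theta$ for an odd $\theta$ with $\omega(\theta,\theta)=2$.
By \eqref{e:brackets}, $c:=\ov\theta$ lies in $U(\g,e)$, and $c^2=1$. Since
$\mf m'_{\mf l}=\mf m_{\mf l}\oplus\C\theta$, we have
\begin{equation}\label{e:cent}
\W=\{u\in U(\g,e)\mid[c,u]=0\}.
\end{equation}

\begin{thm}\label{t:B1}
We have $U(\g,e)=\W\oplus\W c\cong\W\otimes\Cl(1)$. In particular, $U(\g,e)$
depends neither on $\mf l$ nor on the choice among Dynkin gradings.
\end{thm}

\begin{proof}
The map $u\mapsto(-1)^{|u|}cuc$ is an involutive automorphism of $U(\g,e)$. By
\eqref{e:cent} its fixed subalgebra is $\W$. It sends the unit $c$ to $-c$, so
its $(-1)$-eigenspace is $\W c$. Together with \eqref{e:cent} and $c^2=1$, this
proves the first assertion. The second follows from Theorem~\ref{t:A}.
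\end{proof}

\begin{thm}\label{t:B2}
The superalgebras $U(\g,e)$ and $\W$ are not isomorphic.
\end{thm}

\begin{proof}
Suppose that $\phi\colon U(\g,e)\to\W\subset U(\g,e)$ is an isomorphism onto
$\W$. The elements $c_i=\phi^i(c)$, $i\ge0$, are odd and have square $1$. For
$j>0$ we have $c_j\in\W$, so $c_0$ anticommutes with $c_j$. Applying powers of
$\phi$ shows that the $c_i$ anticommute pairwise. Hence
\[
q_k=\tfrac12\bigl(1+\sqrt{-1}\,c_{2k}c_{2k+1}\bigr),\qquad k\ge0,
\]
are commuting idempotents. Put $p_0=1$ and $p_{k+1}=p_kq_k$. Conjugation by
$c_{2k}$ fixes $p_k$ and sends $q_k$ to $1-q_k$, so
\[
p_k=p_{k+1}+c_{2k}\,p_{k+1}\,c_{2k}.
\]
By induction, $p_{k+1}\ne0$ and $p_{k+1}\ne p_k$ for all $k$.

The $U(\g)$-submodules $N_k=\{v\in Q_{\mf l}\mid vp_k=0\}$ form an increasing
chain, and $p_k-p_{k+1}\in N_{k+1}\setminus N_k$. But $U(\g)$ is Noetherian by the
PBW theorem, and $Q_{\mf l}$ is cyclic. This is a contradiction.
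\end{proof}

\section{Representations of $\W$ and $U(\g,e)$}\label{s:rep}

\subsection{Supercategories and the Clifford twist}\label{s:cat}
For a superalgebra $A$, let $A\sMod$ be the category of $A$-modules and even
homomorphisms. The module $\Pi M$ is the space $M$ with reversed parity, on which
$a$ acts as $(-1)^{|a|}a$. Thus $\Pi^2=\mathrm{id}$. A simple module $L$ has type
$\mathtt Q$ if $L\cong\Pi L$, and type $\mathtt M$ otherwise. We write
$\Irr^{\mathtt Q}(A)$ and $\Irr^{\mathtt M}(A)$ for the corresponding sets of
isomorphism classes.

We recall two notions from \cite[\S2.1]{KKT16}. A superfunctor is a functor $H$
with a natural isomorphism $\alpha\colon H\Pi\to\Pi H$ such that
$\Pi(\alpha_M)\circ\alpha_{\Pi M}=\mathrm{id}$. It is an equivalence of
supercategories if $H$ is an equivalence. The Clifford twist $A\sMod^{\CT}$
consists of pairs $(Y,\varphi)$, where $\varphi\colon\Pi Y\to Y$ is a morphism in
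$A\sMod$ with $\varphi\circ\Pi\varphi=\mathrm{id}$. Its morphisms are the even
homomorphisms commuting with $\varphi$, and its parity change is
$\Pi^{\CT}(Y,\varphi)=(Y,-\varphi)$.

\subsection{The equivalence and the simple modules}
Let $G\colon U(\g,e)\sMod\to\W\sMod$ be restriction, and let
$F=U(\g,e)\otimes_{\W}-$ be its left adjoint. Both are exact by
Theorem~\ref{t:B1}.

\begin{lem}\label{l:FG}
Let $(H,K)$ be either $(F,G)$ or $(G,F)$. Then $H$ is a superfunctor, and for
every module $L$ in its source we have
\[
HL\cong H\Pi L\cong\Pi HL,\qquad KHL\cong L\oplus\Pi L .
\]
If $L$ is simple of type $\mathtt Q$, then $HL$ is not simple.
\end{lem}

\begin{proof}
For $G$ take $\alpha=\mathrm{id}$, and for $F$ take
$\alpha(u\otimes v)=(-1)^{|u|}u\otimes v$. The maps $v\mapsto cv$ and
$u\otimes v\mapsto uc\otimes v$ are isomorphisms $G\Pi L\to GL$ and
$F\Pi L\to FL$, respectively.

For a $\W$-module $L$ we have $GFL=(1\otimes L)\oplus(c\otimes L)\cong L\oplus\Pi L$.
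For a $U(\g,e)$-module $L$, the $\W$-homomorphism $v\mapsto(v,cv)$ extends by
adjunction to a homomorphism $FGL\to L\oplus\Pi L$. It sends
$1\otimes v+c\otimes cw$ to $(v+w,\,c(v-w))$, so it is bijective.

Let $L$ be simple of type $\mathtt Q$. By adjunction, $\End(HL)$ is
$\Hom(L,L\oplus\Pi L)$ if $H=F$, and $\Hom(L\oplus\Pi L,L)$ if $H=G$. In both
cases its dimension is at least $2$. On the other hand, the even endomorphisms of
a simple module over a $\C$-superalgebra of countable dimension are scalars, by
Dixmier's form of Schur's lemma. So $HL$ is not simple.
\end{proof}

\begin{thm}\label{t:C}
The functor $\mathbb E(M)=(GM,c)$ is an equivalence of supercategories
$U(\g,e)\sMod\to\W\sMod^{\CT}$. The superfunctors $F$ and $G$ induce surjections
\[
\Irr^{\mathtt M}(\W)\to\Irr^{\mathtt Q}(U(\g,e)),\qquad
\Irr^{\mathtt M}(U(\g,e))\to\Irr^{\mathtt Q}(\W),
\]
whose fibres are the two-element sets $\{L,\Pi L\}$.
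\end{thm}

\begin{proof}
An object of $\W\sMod^{\CT}$ is a $\W$-module with an odd operator of square $1$
that supercommutes with $\W$. This is the same as a $\W\otimes\Cl(1)$-module, so
$\mathbb E$ is an isomorphism of categories by Theorem~\ref{t:B1}. Define
\[
\alpha_M=\sqrt{-1}\,c\colon\ \mathbb E\Pi M=(\Pi GM,-c)\longrightarrow
(GM,-c)=\Pi^{\CT}\mathbb EM .
\]
As an operator on $M$ we have $\alpha_{\Pi M}=-\sqrt{-1}\,c$, which is inverse to
$\alpha_M$. Thus $\mathbb E$ is a superfunctor.

Let $(H,K)$ be as in Lemma~\ref{l:FG}. Both functors are exact and kill no
non-zero module, so they take proper non-zero submodules to proper non-zero
submodules.

Let $L$ be simple of type $\mathtt M$. If $N$ were a proper non-zero submodule of
$HL$, then $KN$ would be one of $L\oplus\Pi L$, and hence isomorphic to $L$ or
$\Pi L$. This contradicts $KN\cong\Pi KN$. So $HL$ is simple, and it has type
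$\mathtt Q$ because $HL\cong\Pi HL$. We have $H\Pi L\cong HL$. Conversely, if $L'$
is simple and $HL'\cong HL$, then applying $K$ shows that $L'\cong L$ or
$L'\cong\Pi L$.

Finally, let $N$ be simple of type $\mathtt Q$ in the target of $H$. By
Lemma~\ref{l:FG}, $KN$ has a proper non-zero submodule $L$. Then $HL$ is a proper
non-zero submodule of $HKN\cong N\oplus N$, so $HL\cong N$. It follows that $L$ is
simple, and it has type $\mathtt M$ by Lemma~\ref{l:FG} again.
\end{proof}

\section{Complements}\label{s:compl}
We again allow $\rm r$ to have either parity. We choose an $\mf{sl}(2)$-triple
$\{e,h,f\}$ in $\g_{\bar0}$ with $h\in\g(0)$ and $f\in\g(-2)$, which exists by
\cite[Lemma 1.1]{EK05}.

\subsection{Arbitrary good gradings}
The next result is due to Brundan and Goodwin \cite{BG07} for Lie algebras; see
\cite{Zh14} for queer Lie superalgebras and \cite{Pe21} for type A. We use their
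idea of deforming the grading, with Theorem~\ref{t:A} in place of the
Gan--Ginzburg theorem.

\begin{prop}
Up to isomorphism, $\W$ and $U(\g,e)$ do not depend on the good grading for $e$.
\end{prop}

\begin{proof}
The definition of $\W_{\mf l}$ and the proof of $\W_0\cong\W_{\mf l}$ apply
unchanged to any $\mathbb R$-grading such that $\chi$ is supported in degree $-2$
and $\omega$ is non-degenerate in degree $-1$.

Let $D$ be the derivation acting on $\g(k)$ by $k$, and put $T=\ad h-D$. For
$0\le t\le1$, the eigenspaces $\g_t(k)$ of $D+tT$ form an $\mathbb R$-grading with
$e\in\g_t(2)$, and the form pairs $\g_t(k)$ with $\g_t(-k)$. The commuting
operators $D$ and $\ad h$ have non-negative eigenvalues on $\g^e=\ker\ad e$, and
hence so does $D+tT$. Therefore $\ad e$ is injective on $\g_t(-1)$, and $\omega$ is
non-degenerate there. Denote the resulting algebras by $\W^t_{\mf l}$.

Fix $t$, and split $\g_t(-1)=V_-\oplus V_0\oplus V_+$ according to the sign of the
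eigenvalues of $T$. Since $Te=0$, the operator $T$ is skew for $\omega$. So
$V_\pm$ is isotropic, with orthogonal $V_\pm\oplus V_0$. For small $s>0$, the pair
$(\mf m_0,\mf m'_0)$ at $t\pm s$ equals the pair $(\mf m_{V_\mp},\mf m'_{V_\mp})$
at $t$. Hence
\[
\W_0^{t\pm s}=\W^t_{V_\mp}\cong\W^t_0,\qquad
\dim\g_{t\pm s}(-1)=\dim V_0\equiv\dim\g_t(-1)\pmod 2 .
\]
Thus the isomorphism class of $\W_0^t$ and the parity of $\rm r$ are locally
constant, hence constant, on $[0,1]$. At $t=1$ the grading is Dynkin, and
Theorems~\ref{t:A} and~\ref{t:B1} finish the proof.
\end{proof}

\subsection{The Kazhdan filtration}
For completeness we prove the two auxiliary statements that accompany Theorem~A
in \cite[\S2.2]{CCS26}. The argument is the standard linearization of the
differential, as in \cite{BT93}, and needs no supergroups.

Fix an isotropic $\mf l$ and drop it from the notation. The Kazhdan filtration
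places $\g(k)$ in degree $k+2$. Let $\mf c$ be a graded complement of $\mf m$ in
$\g$. By the PBW theorem, $\gr Q=S(\mf c)$ is the algebra of functions on
$e+\mf m^\perp$. Let $\mathcal S=e+\g^f$ be the Slodowy slice.

\begin{prop}
Restriction to $\mathcal S$ is an isomorphism of graded superalgebras
$\gr\W\to\C[\mathcal S]$, and $H^n(\mf m',Q)=H^n(\mf m',\gr Q)=0$ for $n>0$.
\end{prop}

\begin{proof}
We use the following standard fact twice. Suppose that a cochain complex in
non-negative degrees has an exhaustive increasing filtration that is bounded
below, and that its associated graded has $H^{>0}=0$. Then the complex has
$H^{>0}=0$, and $\gr H^0=H^0(\gr)$.

The decomposition $\g=[e,\g]\oplus\g^f$ and goodness give
$\mf m^\perp=[e,\mf m']\oplus\g^f$. This space is dual to $\mf c$, so
$\mf c=\mf x\oplus\mf z$, where $\mf x$ annihilates $\g^f$ and $\mf z$ annihilates
$[e,\mf m']$. Restriction to $\mathcal S$ is the projection $S(\mf c)\to S(\mf z)$
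that kills $\mf x$.

The Chevalley--Eilenberg complex of $\gr Q$ is $C=S(\mf c\oplus\Pi(\mf m')^*)$.
Give the duals of elements of $\g(-j)$ Kazhdan degree $j$. Then the differential
preserves the Kazhdan degree, and each Kazhdan component is finite dimensional.
The differential is $d_0+d_1$, where $d_1$ raises the polynomial degree by one,
and $d_0$ is the derivation that kills $(\mf m')^*$ and sends $v\in\mf c$ to
$\pm\chi([\,\cdot\,,v])\in(\mf m')^*$. Thus $d_0$ kills $\mf z$ and maps $\mf x$
isomorphically onto $(\mf m')^*$. So $(C,d_0)$ is the tensor product of
$S(\mf z)$ and a Koszul complex with cohomology $\C$.

Filter each Kazhdan component of $C$ by powers of the augmentation ideal. The
fact above shows that $H^{>0}(\mf m',\gr Q)=0$ and that
$(\gr Q)^{\mf m'}\to S(\mf z)$ is bijective. Now apply it to the
Chevalley--Eilenberg complex of $Q$ with its Kazhdan filtration, whose associated
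graded is $C$. This gives $H^{>0}(\mf m',Q)=0$ and $\gr\W=(\gr Q)^{\mf m'}$.
\end{proof}

\begin{thebibliography}{CCS26}

\bibitem[BT93]{BT93} J.~de Boer and T.~Tjin,
\emph{Quantization and representation theory of finite $W$ algebras},
Comm. Math. Phys. \textbf{158} (1993), 485--516.

\bibitem[BG07]{BG07} J.~Brundan and S.~M.~Goodwin,
\emph{Good grading polytopes},
Proc. Lond. Math. Soc. \textbf{94} (2007), 155--180.

\bibitem[BGK08]{BGK08} J.~Brundan, S.~M.~Goodwin and A.~Kleshchev,
\emph{Highest weight theory for finite $W$-algebras},
Int. Math. Res. Not. (2008), arXiv:0801.1337.

\bibitem[BK02]{BK02} J.~Brundan and A.~Kleshchev,
\emph{Projective representations of symmetric groups via Sergeev duality},
Math. Z. \textbf{239} (2002), 27--68.

\bibitem[CCS26]{CCS26} C.-W.~Chen, S.-J.~Cheng and U.~R.~Suh,
\emph{Categorical equivalences of finite W-superalgebras and Clifford twists},
arXiv preprint, August 2026.

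\bibitem[EK05]{EK05} A.~G.~Elashvili and V.~G.~Kac,
\emph{Classification of good gradings of simple Lie algebras},
Amer. Math. Soc. Transl. Ser.~2 \textbf{213} (2005), 85--104.

\bibitem[GG02]{GG02} W.~L.~Gan and V.~Ginzburg,
\emph{Quantization of Slodowy slices},
Int. Math. Res. Not. (2002), no.~5, 243--255.

\bibitem[GGS17]{GGS17} R.~Gomez, D.~Gourevitch and S.~Sahi,
\emph{Generalized and degenerate Whittaker models},
Compos. Math. \textbf{153} (2017), 223--256.

\bibitem[KKT16]{KKT16} S.-J.~Kang, M.~Kashiwara and S.~Tsuchioka,
\emph{Quiver Hecke superalgebras},
J. Reine Angew. Math. \textbf{711} (2016), 1--54.

\bibitem[Ko59]{Ko59} B.~Kostant,
\emph{The principal three-dimensional subgroup and the Betti numbers of a complex
simple Lie group}, Amer. J. Math. \textbf{81} (1959), 973--1032.

\bibitem[Liu26]{Liu26} G.~Liu,
\emph{Root vector localization and minimal nilpotent finite $W$-algebras},
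arXiv:2611.05855.

\bibitem[Lo10]{Lo10} I.~Losev,
\emph{Quantized symplectic actions and $W$-algebras},
J. Amer. Math. Soc. \textbf{23} (2010), 35--59.

\bibitem[Pe21]{Pe21} Y.-N.~Peng,
\emph{Finite $W$-superalgebras via super Yangians},
Adv. Math. \textbf{377} (2021), arXiv:2001.08718.

\bibitem[Pr02]{Pr02} A.~Premet,
\emph{Special transverse slices and their enveloping algebras},
Adv. Math. \textbf{170} (2002), 1--55.

\bibitem[ZS19]{ZS19} Y.~Zeng and B.~Shu,
\emph{Minimal $W$-superalgebras and the modular representations of basic Lie
superalgebras}, Publ. Res. Inst. Math. Sci. \textbf{55} (2019), 123--188.

\bibitem[Zh14]{Zh14} L.~Zhao,
\emph{Finite $W$-superalgebras for queer Lie superalgebras},
J. Pure Appl. Algebra \textbf{218} (2014), 1184--1194.

\end{thebibliography}
\end{document}
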